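\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^{n-1}}
\def\dist{\mathrm{dist}}
\def\conv{\mathrm{conv}\,}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Degenerate thin obstacle problems]{The exponent $1/8$ in thin obstacle problems for the infinity Laplacian and the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal regularity at free boundary points in the Signorini problem for the infinity Laplacian. In every dimension solutions are $C^{1+1/8}$ at such points, and no vanishing order lies strictly between $9/8$ and $4/3$. We deduce that the optimal H\"older exponent of the gradient in the Signorini problem for the $p$-Laplacian tends to $1/8$ as $p\to\infty$.
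\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This article concerns the thin obstacle, or Signorini, problem
\begin{equation}\label{P}
\int_{B_1}|\nabla u|^p\,dx\longrightarrow\min,\qquad u\ge0\ \text{ on }\ \Pi:=\{x_n=0\},
\end{equation}
and its limit as $p\to\infty$. Here $B_1\subset\R^n$, $n\ge2$, and competitors are even in $x_n$ and have prescribed boundary values. The contact set is $\Lambda(u):=\{u=0\}\cap\Pi$. Its relative boundary in $\Pi\cap B_1$ is the free boundary $\Gamma(u)$.

For $p=2$, Athanasopoulos and Caffarelli \cite{AC} proved that minimizers are $C^{1,1/2}$ on each side of $\Pi$. Moreover, the vanishing order at a free boundary point is either $3/2$ or at least $2$, see \cite{ACS}. For $p\ne2$, Andersson and Mikayelyan \cite{AM} obtained $C^{1,\beta}$ regularity with an unspecified $\beta>0$; see also \cite{Q} for recent work on quasilinear thin obstacle problems. The gradient vanishes on $\Gamma(u)$, so the equation degenerates exactly where the obstacle matters, and the monotonicity formulas of the linear theory are not available.

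Let $\beta(n,p)$ be the supremum of the exponents $\beta$ for which all minimizers are locally $C^{1,\beta}$ on each side of $\Pi$. Take the positive homogeneous $p$-harmonic function in a planar sector of opening $2\pi/3$ with zero lateral values, \cite{Kr, Ar}, and reflect it oddly across both sides. This gives a minimizer of degree $1+\beta_p$, whence
\begin{equation}\label{planar}
\beta(n,p)\le\beta_p:=\frac{p+\sqrt{p^2+32(p-1)}}{16(p-1)}.
\end{equation}
Note that $\beta_2=1/2$ and that $\beta_p\to1/8$ as $p\to\infty$. The question is whether higher dimensions allow worse behavior. For $n\ge3$ we know of no earlier lower bound for $\beta(n,p)$ that stays positive as $p\to\infty$.

We answer the question at free boundary points for $p=\infty$. If $0\in\Gamma(u)$, then in any dimension
$$
|u(x)|\le32\,\|u\|_{L^\infty(B_1)}|x|^{9/8},
$$
and the vanishing order is either $9/8$ or at least $4/3$. Both values occur. As a consequence we show that
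$$
\lim_{p\to\infty}\beta(n,p)=\frac18\qquad\text{for every }n\ge2.
$$
We do not decide whether equality holds in \eqref{planar} for a fixed $p>2$. Also, for $p=\infty$ our estimate is confined to the free boundary. Elsewhere, the optimal interior exponent is known in the plane, \cite{Xu}, while for $n\ge3$ the exponent obtained in \cite{OAI} is not explicit.

The monotonicity formula is replaced by a rigidity property: if $|u|$ lies below a multiple of $|x|^\lambda$ and touches it, then the contact continues outward along a ray. We obtain this from a gradient comparison with a planar model, in the tradition of Modica \cite{Mo} and Kr\"oger \cite{Kg}. The contact rays then satisfy a balancing condition, like the critical points of distance functions in \cite{GS}, and this condition determines $\lambda$.

Section \ref{setup} fixes the definitions and lists the tools we quote. In Section \ref{comp} we prove that solutions vanish to an order greater than one on the free boundary. Sections \ref{slope} and \ref{prop} contain the gradient comparison and the propagation of contact. In Section \ref{global} we find the possible growth rates of global solutions. The theorem for $p=\infty$ is proved in Section \ref{sharp}, and Section \ref{large} treats finite $p$.

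\section{Mathematical set-up}\label{setup}

We write $x=(x',x_n)$, $x^*=(x',-x_n)$ and $\Delta_\infty u=u_iu_ju_{ij}$. Let $1<p\le\infty$, and let $D$ be $\R^n$ or a ball centered on $\Pi$. A \emph{$p$-solution} in $D$ is a function $u\in C(D)$ such that
\begin{enumerate}
\item $u(x^*)=u(x)$, and $u\ge0$ on $\Pi$;
\item $u$ is $p$-superharmonic in $D$ and $p$-harmonic in $D\setminus\Lambda(u)$.
\end{enumerate}
These terms are meant in the viscosity sense. For finite $p$ they agree with the usual ones, \cite{JLM}, so minimizers of \eqref{P} are $p$-solutions.

The comparison principle holds for every $p$; for $p=\infty$ it is due to Jensen \cite{J}. It implies that a $p$-harmonic function in a half ball that vanishes on $\Pi$ has a $p$-harmonic odd extension.

A locally bounded sequence of $p_j$-solutions with $p_j\to\infty$ has a subsequence that converges locally uniformly to an $\infty$-solution. Here and below $p_j=\infty$ is allowed. Equicontinuity follows from Theorem \ref{cones} if $p_j=\infty$. Otherwise it follows from Morrey's inequality and the estimate $\|\phi\nabla\log v\|_{L^p}\le\frac p{p-1}\|\nabla\phi\|_{L^p}$, valid for positive supersolutions $v$ and cut-off functions $\phi$, see \cite{L}. Properties (1) and (2) pass to the limit by the stability of viscosity solutions. The same compactness holds for $p_j$-harmonic functions.

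The next two theorems collect what we need about the infinity Laplacian.

\begin{theorem}[Comparison with cones, \cite{CEG, C}]\label{cones}
Let $u$ be $\infty$-superharmonic near $\overline B_r(x)$, and set
$$
S(x,r):=\frac1r\Big(u(x)-\min_{\overline B_r(x)}u\Big).
$$
Then $u(y)\ge u(x)-S(x,r)|y-x|$ in $B_r(x)$, and $S(x,r)$ is nondecreasing in $r$. The slope $S(x):=\lim_{r\to0}S(x,r)$ is upper semicontinuous and equals $\lim_{r\to0}\mathrm{Lip}(u,B_r(x))$. The minimum above is attained at a point $y\in\partial B_r(x)$, and $S(y)\ge S(x,r)$.
\end{theorem}

We write $S_u$ when the function has to be specified. Since $S_u(x)=\inf_rS_u(x,r)$, the slope is jointly upper semicontinuous in $(u,x)$ under locally uniform convergence.

\begin{theorem}[Evans--Smart, \cite{ES}]\label{ES}
Let $u$ be $\infty$-harmonic near a closed ball $\overline B$. Then $u$ is differentiable and $|\nabla u|=S$. For $0<\epsilon<1$ the problem
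\begin{equation}\label{visc}
\Delta_\infty v+\epsilon\Delta v=0\ \text{ in }B,\qquad v=u\ \text{ on }\partial B,
\end{equation}
has a solution $u^\epsilon$, smooth in $B$, and $u^\epsilon\to u$ uniformly as $\epsilon\to0$. Smooth solutions $v$ of this equation in $B_3$ satisfy, with $C$ independent of $\epsilon$:
\begin{enumerate}
\item if $|v|\le1$, then $|\nabla v|\le C$ in $B_1$;
\item if $|v-x_n|\le\delta\ll1$, then $|\nabla v|^2\le v_{x_n}+C\delta^{1/2}$ in $B_1$.
\end{enumerate}
\end{theorem}

It follows that
\begin{equation}\label{relaxed}
\limsup_{\epsilon\to0,\ y\to x}|\nabla u^\epsilon(y)|=S(x)\qquad\text{for }x\in B.
\end{equation}
To get $\le$, rescale around $x$ and use (1) if $\nabla u(x)=0$, or (2) otherwise. The reverse inequality holds because Lipschitz bounds survive uniform limits.

We close with Aronsson's homogeneous solutions, \cite{Ar}. Throughout the paper
$$
1<\lambda\le2,\qquad\alpha:=\lambda-1.
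$$
Let $\vartheta\in(0,\pi)$ be the angle between $x$ and a fixed unit vector. Then
\begin{equation}\label{N}
\begin{aligned}
\Delta_\infty\big(|x|^\lambda\psi(\vartheta)\big)&=|x|^{3\lambda-4}\mathcal N[\psi],\\
\mathcal N[\psi]&:=(\psi')^2\psi''+\lambda(2\lambda-1)\psi(\psi')^2+\lambda^3\alpha\psi^3.
\end{aligned}
\end{equation}
Let $f$ solve $\mathcal N[f]=0$ with $f(0)=0<f'(0)$. To the right of $0$, the quotient $q=f'/f$ satisfies $q^2q'=-(q^2+\lambda^2)(q^2+\lambda\alpha)$. Hence it decreases from $+\infty$ to $0$ on an interval of length
\begin{equation}\label{ell}
\ell=\ell(\lambda):=\int_0^\infty\frac{q^2\,dq}{(q^2+\lambda^2)(q^2+\lambda\alpha)}=\frac{\pi}{2(\lambda+\sqrt{\lambda\alpha})}.
\end{equation}
We normalize $f(\ell)=1$. Thus $f\colon[-\ell,\ell]\to[-1,1]$ is an odd homeomorphism, and it is smooth with $f'>0$ in the interior. The function $\ell(\lambda)$ is strictly decreasing, and
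$$
\ell(1^+)=\pi/2,\qquad\ell(9/8)=\pi/3,\qquad\ell(4/3)=\pi/4.
$$

\section{Compactness and superlinear decay}\label{comp}

We first show that a positive slope at a contact point keeps the free boundary away, uniformly in $p$.

\begin{lemma}\label{full}
Let $p_j\to\infty$, and let the $p_j$-solutions $u_j$ converge locally uniformly to $u$. If $x_0\in\Lambda(u)$ and $S_u(x_0)>0$, then there is $r>0$ such that $u_j=0$ on $\Pi\cap B_r(x_0)$ for all large $j$. In particular $u=0$ on that set.
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $S_u(0)=1$. Let $v$ be a subsequential limit of $u(rx)/r$ as $r\to0$. It is $1$-Lipschitz and nonnegative on $\Pi$, so $v\ge-|x_n|$. As $\min_{\overline B_R}v=-R$ and $v$ is even, $v(\pm Re_n)=-R$ for every $R$. Letting $R\to\infty$ in $v(x)\le-R+|x\mp Re_n|$ gives $v=-|x_n|$. After a rescaling, we therefore have $u_j\le-|x_n|+\frac1{16}$ in $B_2$ and $p_j\ge2n$ for large $j$.

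Fix $z\in\Pi\cap B_{1/2}$, put $y=z+\frac14e_n$, and define
$$
\psi(x):=\tfrac18\Big[\big(4\,\dist(x,\{y,y^*\})\big)^\gamma-1\Big],\qquad\gamma:=\frac{p_j-n}{p_j-1}\in[\tfrac12,1].
$$
Away from $y$ and $y^*$, this is the minimum of two $p_j$-harmonic functions. We have $\psi\ge u_j$ at these two points and on $\partial B_1(z)$, and $\psi\ge0$ on $\Pi$. So $u_j$ is $p_j$-harmonic in $\{u_j>\psi\}\cap B_1(z)$, and by comparison this set is empty. Hence $u_j(z)\le\psi(z)=0$.
\end{proof}

Let $\mathcal C$ be the set of all locally uniform limits of $p_j$-solutions $u_j$ in $B_1$ with $p_j\to\infty$, $|u_j|\le1$ and $0\in\Gamma(u_j)$. It is a compact set of $\infty$-solutions, and it contains every $\infty$-solution with $|u|\le1$ and $0\in\Gamma(u)$. The \emph{vanishing order} of a function at the origin is
$$
\kappa(u):=\sup\{\mu:\ u(x)=O(|x|^\mu)\text{ as }x\to0\}.
$$

\begin{proposition}\label{superlinear}
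Every $u\in\mathcal C$ has $\kappa(u)>1$.
\end{proposition}

\begin{proof}
On $\mathcal C$ we have $u(0)=0$, and $S_u(0)=0$ by Lemma \ref{full}. By Dini's theorem, $S_u(0,r)\to0$ uniformly on $\mathcal C$. Put $m=4rS_u(0,4r)$, so that $u\ge-m$ in $B_{4r}$. For $x\in B_r$, Theorem \ref{cones} in $B_{2r}(x)$ gives $0=u(0)\ge u(x)-\frac12(u(x)+m)$. Thus $|u|\le m$ in $B_r$.

Consequently there is $\rho\in(0,1)$ such that $\sup_{B_\rho}|u|\le\rho/4$ for all $u\in\mathcal C$. Then $2u(\rho x)/\rho$ again belongs to $\mathcal C$, and iteration yields $\sup_{B_{\rho^k}}|u|\le(\rho/2)^k$.
\end{proof}

\section{A sharp bound for the slope}\label{slope}

The following lemma is Bernstein's computation, in a form that applies to nonsmooth solutions.

\begin{lemma}\label{Bernstein}
Let $u$ be $\infty$-harmonic near $x_0$, with $t_0:=S(x_0)>0$. Let $F(x,z,t)$ be $C^2$ near $P_0=(x_0,u(x_0),t_0)$, with $F_t(P_0)<0$. Assume that $F(x,u(x),t)\ge F(P_0)$ for all $(x,t)$ near $(x_0,t_0)$ with $t\le S(x)$. Then there is $\xi\in\R^n$ with $|\xi|=t_0$ such that, at $P_0$, the vectors $w:=F_x+F_z\xi$ and $X:=(\xi,t_0^2)$ satisfy
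\begin{equation}\label{B}
w\cdot\xi=0,\qquad|w|^2\ge\frac{F_t}{t_0}\,D^2_{(x,z)}F[X,X].
\end{equation}
\end{lemma}

\begin{proof}
Define $\tau(x,z)$ near $(x_0,u(x_0))$ by $F(x,z,\tau)=F(P_0)$. By assumption $S(x)\le\tau(x,u(x))$ near $x_0$, with equality at $x_0$. Put $\Theta=\frac12\tau^2+|x-x_0|^4$. Then $\frac12S^2-\Theta(x,u)$ has a strict local maximum at $x_0$. By \eqref{relaxed}, along a sequence $\epsilon\to0$ the functions
$$
\Phi:=\tfrac12|\nabla u^\epsilon|^2-\Theta(x,u^\epsilon)
$$
have local maxima $x_\epsilon\to x_0$, and $\xi_\epsilon:=\nabla u^\epsilon(x_\epsilon)\to\xi$ with $|\xi|=t_0$.

At $x_\epsilon$ we have $D^2u^\epsilon\xi_\epsilon=b_\epsilon:=\Theta_x+\Theta_z\xi_\epsilon$. The operator $L=u^\epsilon_iu^\epsilon_j\partial_{ij}+2u^\epsilon_iu^\epsilon_{ij}\partial_j+\epsilon\Delta$ annihilates each $u^\epsilon_k$. Using \eqref{visc}, and writing $X_\epsilon=(\xi_\epsilon,|\xi_\epsilon|^2)$, we find
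$$
0\ge L\Phi(x_\epsilon)=\epsilon|D^2u^\epsilon|^2-|b_\epsilon|^2-D^2\Theta[X_\epsilon,X_\epsilon]+O(\epsilon).
$$
In particular $\epsilon|D^2u^\epsilon(x_\epsilon)|^2$ is bounded, so $b_\epsilon\cdot\xi_\epsilon=-\epsilon\Delta u^\epsilon(x_\epsilon)\to0$. The limit $b$ of $b_\epsilon$ thus satisfies
$$
b\cdot\xi=0,\qquad|b|^2+D^2\Theta[X,X]\ge0.
$$
The first relation says that $X\cdot\nabla\tau=0$. Implicit differentiation now gives $b=-t_0w/F_t$ and $D^2\Theta[X,X]=-t_0D^2_{(x,z)}F[X,X]/F_t$, and \eqref{B} follows.
\end{proof}

In this section and the next we work under the following hypothesis. It includes functions without an obstacle, because they are needed in Section \ref{large}.
\begin{itemize}
\item[(H)] The function $u$ is an $\infty$-solution, or is $\infty$-harmonic, in $D$, and $|u(x)|\le|x|^\lambda/\lambda$ in $D$. Either $D=\R^n$ and $R:=\infty$, or else $D=B_1$, $|u|\le\frac1{32}$ and $R:=\frac34$.
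\end{itemize}
For $t>0$ and $z\in\R$ define
$$
\zeta(t):=\frac{t^{\lambda/\alpha}}\lambda,\qquad W(z,t):=\frac{\lambda z^2}{2t^2}+\frac{\alpha}{2\lambda}t^{2/\alpha}.
$$
So $\zeta(t)$ is the value of $|x|^\lambda/\lambda$ at the points where its slope is $t$. Direct computation gives
\begin{equation}\label{W}
tW_t=\frac{\lambda(\zeta^2-z^2)}{t^2},\qquad2W-t^2W_z^2=\alpha tW_t,\qquad t^2W_{zz}=\lambda.
\end{equation}
Also $\inf_tW(z,t)=\frac12(\lambda|z|)^{2/\lambda}$, and this value is taken when $\zeta(t)=|z|$. Let
$$
\mathcal G:=\{(x,t):\ |x|<R,\ \ 0<t\le S(x),\ \ |u(x)|\le\zeta(t)\}.
$$

\begin{proposition}\label{Pfunction}
Under (H), $\ \frac12|x|^2\ge W(u(x),t)$ for all $(x,t)\in\mathcal G$.
\end{proposition}

\begin{proof}
Fix $k>1$. For $0<m<k^{-1/\alpha}$ put
$$
W^m:=\tfrac12(Y_1+Y_2),\qquad Y_1:=\frac{k\lambda z^2}{t^2},\quad Y_2:=\frac{m\alpha}\lambda t^{2/\alpha}.
$$
This function is convex in $t$, and its infimum is $\frac12(km^\alpha)^{1/\lambda}(\lambda|z|)^{2/\lambda}$. So for $x\ne0$ and $|z|\le|x|^\lambda/\lambda$, the equation $W^m(z,t)=\frac12|x|^2$ has a largest root $t=\tau_m(x,z)$, and $tW^m_t=Y_2/\alpha-Y_1>0$ at that root. It follows that
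$$
\tau_m(x,z)\ge m^{-\alpha/2}|x|^\alpha,\qquad\tau_m(rx,r^\lambda z)=r^\alpha\tau_m(x,z).
$$
Theorem \ref{cones} gives $S(x)\le C|x|^\alpha$ in $B_R$. Hence
$$
\Xi(m):=\sup_{0<|x|<R}\frac{S(x)}{\tau_m(x,u(x))}
$$
is finite, continuous in $m$, and less than $1$ for small $m$.

Suppose that $\Xi(m)=1$ for some $m$, and take a maximizing sequence $x_j$. If $D=B_1$, then $S\le\frac14\le\frac12\tau_m$ for $\frac12\le|x|<\frac34$, so eventually $|x_j|<\frac12$. In either case we may assume that $|x_j|^{-\lambda}u(|x_j|x)\to v$ in $B_2$ and $x_j/|x_j|\to x_0$. Then $S_v\le\tau_m(x,v)$ near $x_0$. Equality holds at $x_0$ by upper semicontinuity, and in particular $S_v(x_0)>0$.

If $x_0$ is a contact point of the obstacle problem, then $v$ vanishes on $\Pi$ near $x_0$ by Lemma \ref{full}. In that case we replace $v$ by its odd reflection, which changes neither $|v|$ nor $S_v$. So $v$ may be taken $\infty$-harmonic near $x_0$, and Lemma \ref{Bernstein} applies to $F=\frac12|x|^2-W^m$. As $x_0=w+W^m_z\xi$ is an orthogonal decomposition, \eqref{B} reads
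$$
|x_0|^2-t^2(W_z^m)^2\ge tW^m_t\,(t^2W^m_{zz}-1).
$$
Since $|x_0|^2=Y_1+Y_2$, this is
$$
Y_2-(k\lambda-1)Y_1\ge(Y_2/\alpha-Y_1)(k\lambda-1).
$$
It gives $\alpha\ge k\lambda-1$, which is false.

Therefore $\Xi(m)<1$ for all $m<k^{-1/\alpha}$. Let $(x,t)\in\mathcal G$; note that $x\ne0$ because $S(0)=0$. If $|u(x)|=\zeta(t)$, the claim is the bound in (H). Otherwise $W^m_t(u(x),t)>0$ for $k,m$ close to $1$, and $t<\tau_m$ gives $W^m(u(x),t)\le\frac12|x|^2$. Now let $k,m\to1$.
\end{proof}

\section{Propagation of contact}\label{prop}

\begin{theorem}\label{ray}
Assume (H), and let $u(x_0)=\pm|x_0|^\lambda/\lambda$ at some point with $0<|x_0|<R$. Then $u(rx_0)=r^\lambda u(x_0)$ whenever $r\ge1$ and $r|x_0|<R$.
\end{theorem}

The proof uses only the bound on $|u|$, Proposition \ref{Pfunction}, and the fact that $u$ is $\infty$-harmonic in $\{u\ne0\}$. These are invariant under $u\mapsto-u$ and under $u\mapsto r^{-\lambda}u(r\,\cdot)$. So we may suppose that $|x_0|=1<R$ and $u(x_0)=1/\lambda$. Then $\nabla u(x_0)=x_0$ and $S(x_0)=1$. Write
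$$
F:=\tfrac12|x|^2-W(z,t),\qquad\sigma:=\zeta(t)-z.
$$
On $\mathcal G$, functions of $(x,z,t)$ are evaluated at $z=u(x)$. We first prove a Hopf-type lemma, with a cut-off modeled on Nirenberg's barrier \cite{Ni}.

\begin{lemma}\label{Hopf}
If $u(r_1x_0)<r_1^\lambda/\lambda$ for some $r_1\in(1,R)$, then there is $c>0$ such that $F\ge c\,\sigma^{3/2}$ at all points of $\mathcal G$ near $(x_0,1)$.
\end{lemma}

\begin{proof}
Put $t_1=r_1^\alpha$ and fix $r_2\in(r_1,R)$. We choose constants $\theta\le1$, $N\ge1$, $M\ge1$ and $\epsilon$, in this order. Define
$$
\eta:=\theta\big(t-\tfrac12\big)-\Big|\frac x{|x|}-x_0\Big|^2-N\sigma^2,\qquad\chi:=e^{Mt}\sigma^{3/2}\eta^2,
$$
$$
K:=\{(x,t)\in\mathcal G:\ \eta\ge0,\ t\le t_1,\ |x|\le r_2\}.
$$
On $K$ we have $t\ge\frac12$ and $|x/|x|-x_0|^2+N\sigma^2\le\theta t_1$. For small $\theta$ this gives $u\ge\frac12\zeta(\frac12)$ on $K$. So $x$ stays away from $0$, and $K$ is compact.

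Next, $F>0$ on $K\cap\{|x|=r_2\}$, since $2W\le t^{2/\alpha}\le r_1^2$ on $K$. For small $\theta$ we also have $F>0$ on $K\cap\{t=t_1\}$, whatever $N$ is. Otherwise, letting $\theta\to0$, we would get points $x\to r_1x_0$ with $u(x)\to r_1^\lambda/\lambda$. We fix such a $\theta$.

It suffices to show that $F-\epsilon\chi\ge0$ on $K$ for some $\epsilon>0$. Below, $c$ and $C$ are positive constants independent of $N$, $M$ and $\epsilon$. The constant $C'$ and the $O(\cdot)$ terms may depend on $N$ and $M$, but not on $\epsilon$.

Suppose that $F-\epsilon\chi$ has a negative minimum over $K$ at $(x,t)$. By Proposition \ref{Pfunction}, $\sigma>0$ and $\eta>0$ there. For small $\epsilon$, also $t<t_1$ and $|x|<r_2$. Set
$$
\nu:=\frac{W_t}t=\frac{\lambda\sigma(2\zeta-\sigma)}{t^4},\qquad\text{so that}\quad c\sigma\le\nu\le C\sigma.
$$
Since $\chi_t\ge-C'\sigma^{3/2}$, we have $(F-\epsilon\chi)_t<0$ for small $\epsilon$. Minimality then forces $t=S(x)$, and Lemma \ref{Bernstein} applies to $F-\epsilon\chi$. Let $\xi$, $w$ and $X$ be the vectors it provides. We regard $X$ as a derivative with constant coefficients in $(x,z)$.

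We have $x\cdot\chi_x=0$, $w\cdot\xi=0$ and
\begin{equation}\label{dec}
x-\epsilon\chi_x=w+(W_z+\epsilon\chi_z)\xi.
\end{equation}
Using $|x|^2<2W+2\epsilon\chi$ and \eqref{W}, we obtain
\begin{equation}\label{wup}
|w|^2\le\alpha t^2\nu+2\epsilon(\chi-\lambda z\chi_z)+\epsilon^2|\chi_x|^2.
\end{equation}
On the other hand, \eqref{B} says that $|w|^2\ge(\nu+\epsilon\chi_t/t)(\alpha t^2+\epsilon X^2\chi)$. Together these give
\begin{equation}\label{main}
\mathcal L\chi-2\chi\le\epsilon\Big(|\chi_x|^2-\frac{\chi_tX^2\chi}t\Big),\qquad\mathcal L:=\alpha t\partial_t+2\lambda z\partial_z+\nu X^2.
\end{equation}

We first bound the right-hand side. We have $|\chi_x|\le C'\sigma^{3/2}\eta$ and
\begin{align*}
e^{-Mt}\chi_t&=\tfrac32\zeta'\sigma^{1/2}\eta^2+O(\sigma^{3/2}\eta),\\
e^{-Mt}X^2\chi&=\tfrac34t^4\sigma^{-1/2}\eta^2+O(\sigma^{1/2}\eta+\sigma^{3/2}).
\end{align*}
The product of these two expressions is at least $c\eta^4-C'(\sigma\eta^3+\sigma^2\eta^2+\sigma^3\eta)$. By Young's inequality, the term $\sigma\eta^3$ can be absorbed by $\eta^4$ and $\sigma^2\eta^2$. Hence
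\begin{equation}\label{upper}
\mathcal L\chi-2\chi\le C'\epsilon\,\sigma^{3/2}\eta.
\end{equation}

We turn to the left-hand side. For a function $g$ of $\sigma$ alone,
$$
\mathcal Lg=\lambda\big[(2\sigma-\zeta)g'+\sigma(2\zeta-\sigma)g''\big].
$$
Thus $\mathcal L\sigma^{3/2}=\frac94\lambda\sigma^{3/2}\ge2\sigma^{3/2}$ and $\mathcal L\sigma^2=2\lambda\sigma(\zeta+\sigma)$. The product rule yields
\begin{equation}\label{lower}
\frac{\mathcal L\chi-2\chi}{e^{Mt}\sigma^{3/2}}\ge\frac{\alpha M}2\eta^2+2E\eta+2\nu(X\eta)^2,\qquad E:=\mathcal L\eta-\frac{3\nu t^2}\sigma X\eta.
\end{equation}
Here $X\eta=2Nt^2\sigma+\eta_x\cdot\xi$, and therefore
$$
E\ge\frac{\alpha\theta}2-C_0\big(N\sigma+|\eta_x\cdot\xi|\big),
$$
with $C_0$ independent of $N$, $M$ and $\epsilon$.

Multiply \eqref{dec} by $\eta_x$, which is orthogonal to $x$. Since $W_z\ge c$ and $\sigma\le CN^{-1/2}$, inequality \eqref{wup} gives
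$$
|\eta_x\cdot\xi|\le CN^{-1/4}+C'\epsilon^{1/2}.
$$
Let $\delta=\alpha\theta/(20C_0)$, and fix $N$ so that $CN^{-1/4}\le\delta/2$. Then $|\eta_x\cdot\xi|\le\delta$ for small $\epsilon$. There are two cases.

If $N\sigma\le4\delta$, then $E\ge\alpha\theta/4$, and the right-hand side of \eqref{lower} is at least $\alpha\theta\eta/2$.

If $N\sigma>4\delta$, then $X\eta\ge\delta$. So $2\nu(X\eta)^2\ge c_1$ and $E\ge-C_1$, for positive constants $c_1,C_1$ independent of $M$ and $\epsilon$. We fix $M$ with $\sqrt{2\alpha Mc_1}\ge2C_1+1$. The right-hand side of \eqref{lower} is then at least $\eta$.

In both cases \eqref{upper} fails for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ray}]
Suppose the conclusion is false, so that Lemma \ref{Hopf} applies. Let $G:=|x|^\lambda/\lambda-u\ge0$. Near $x_0$ we have $F\le\frac12|x|^2-\frac12(\lambda u)^{2/\lambda}\le CG$. If $x$ is near $x_0$ and $\zeta(S(x))\ge u(x)$, then $S(x)$ is near $1$ by upper semicontinuity, and we may take $t=S(x)$ in the lemma. Therefore
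\begin{equation}\label{improved}
\zeta(S(x))\le u(x)+CG(x)^{2/3}\qquad\text{for all $x$ near }x_0.
\end{equation}
Let $h>0$ be small. In $B_h(x_0)$ we have $G\le Ch$. So by \eqref{improved}, $u$ is Lipschitz in that ball with constant $1+Ch^{2/3}$.

Let $y_\pm=x_0+he_\pm$, with $|e_\pm|=1$, be a maximum and a minimum point of $u$ in $\overline B_h(x_0)$. Theorem \ref{cones}, applied to $u$ and $-u$, gives
$$
u(y_+)\ge\tfrac1\lambda+h,\qquad u(y_-)\le\tfrac1\lambda-h,\qquad S(y_-)\ge1.
$$
From $G(y_+)\ge0$ we get $|e_+-x_0|^2\le Ch$. The Lipschitz bound gives $2\le(1+Ch^{2/3})|e_+-e_-|$, hence $|e_++e_-|^2\le Ch^{2/3}$. It follows that $1+e_-\cdot x_0=\frac12|e_-+x_0|^2\le Ch^{2/3}$, and so
$$
G(y_-)\le h\,e_-\cdot x_0+Ch^2+h(1+Ch^{2/3})\le Ch^{5/3}.
$$
At $y_-$, inequality \eqref{improved} now gives $\frac1\lambda\le\frac1\lambda-h+Ch^{10/9}$. This is impossible for small $h$.
\end{proof}

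Theorem \ref{ray} turns qualitative decay into a uniform estimate.

\begin{corollary}\label{uniform}
Let $u$ be an $\infty$-solution, or an $\infty$-harmonic function, in $B_1$, with $|u|\le1$. If $1<\lambda\le\min\{\kappa(u),2\}$, then $|u(x)|\le32|x|^\lambda$ in $B_1$.
\end{corollary}

\begin{proof}
By continuity in $\lambda$ we may assume that $\lambda<\kappa(u)$. Then $\lambda|u(x)|/|x|^\lambda\to0$ as $x\to0$. Let $A$ be the supremum of this quotient, and suppose that $A>32$. The quotient is at most $8$ for $|x|\ge\frac12$, so $A$ is attained at a point with $0<|x_0|<\frac12$. The function $u/A$ satisfies (H). By Theorem \ref{ray}, $A$ is also attained on $\partial B_{1/2}$, a contradiction.
\end{proof}

\section{Global solutions}\label{global}

\begin{theorem}\label{Liouville}
Let $1<\lambda<4/3$, and let $u\not\equiv0$ satisfy $|u(x)|\le C|x|^\lambda$ in $\R^n$. Then $u$ is not $\infty$-harmonic. If $u$ is an $\infty$-solution, then $\lambda=9/8$.
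\end{theorem}

The proof rests on three lemmas about homogeneous subsolutions. Let $d$ be the geodesic distance on $\Sp$, and let $K_\rho(y)$ be the closed cap of radius $\rho$ about $y$. We call $(h,Z)$ \emph{admissible} if $h\in C(\Sp)$, $Z$ is a closed subset of $\{h=0\}$, and $|x|^\lambda h(x/|x|)$ is $\infty$-subharmonic in $\{x\ne0:x/|x|\notin Z\}$. The profile $f$ and the length $\ell<\pi/2$ are those of Section \ref{setup}.

\begin{lemma}\label{Lip}
Let $(h,Z)$ be admissible, $A>0$ and $s\in[-\ell,0]$. Assume that $h(y)=Af(s)$, that $d(y,Z)\ge-s$, and that $h\le A$ in $K_{\ell-s}(y)$. Then $h\le Af\big(s+d(\cdot,y)\big)$ in $K_{\ell-s}(y)$.
\end{lemma}

\begin{proof}
Let $A'>A$. Choose a compact interval $I\subset(-\ell,\ell)$ whose image under $A'f$ contains $[-A,A]$ in its interior. For small $\epsilon>0$, the problem
$$
\mathcal N[\psi]=-\epsilon,\qquad\psi(0)=0,\quad\psi'(0)=A'f'(0)
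$$
has a solution on $I$ that is $C^1$-close to $A'f$. In particular $\psi'>0$ and $s':=\psi^{-1}(h(y))\ge s$.

Suppose that the maximum $s''$ of $\psi^{-1}(h)-d(\cdot,y)$ over $K_{\ell-s}(y)\cap\{h\ge h(y)\}$ exceeds $s'$, and let $\omega$ be a maximum point. Then $h(\omega)>h(y)$ and $0<d(\omega,y)<\ell-s$. Also $\omega\notin Z$, since otherwise $d(\omega,y)=-s''<-s$. So $\psi(s''+d(\cdot,y))$ touches $h$ from above at $\omega$, which contradicts admissibility by \eqref{N}. Hence $s''=s'$. Let $\epsilon\to0$ and then $A'\to A$.
\end{proof}

\begin{lemma}\label{cap}
If $(h,Z)$ is admissible, then every cap $K_\ell(y)$ contains a point where $h\ge0$.
\end{lemma}

\begin{proof}
Otherwise $h<0$ in a slightly larger cap, which therefore misses $Z$. Solve
$$
(q^2+\epsilon)q'=(q^2+\lambda^2)(q^2+\lambda\alpha),\qquad q(0)=0.
$$
By \eqref{ell}, $q$ blows up at a time $\ell_\epsilon$ that tends to $\ell$ as $\epsilon\to0$. The function $\psi(\vartheta)=-\exp(-\int_0^\vartheta q)$ is smooth, even and negative, and it tends to $0$ at $\ell_\epsilon$. Moreover $\mathcal N[\psi]=\epsilon q'\psi^3<0$. For small $\epsilon$, the quotient $h/\psi(d(\cdot,y))$ attains a positive minimum in the interior of $K_{\ell_\epsilon}(y)$. At that point a positive multiple of the smooth function $\psi(d(\cdot,y))$ touches $h$ from above, a contradiction.
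\end{proof}

\begin{lemma}[Balancing]\label{balance}
Let $(h,Z)$ be admissible, with $|h|\le1$, $h(b)=-1$ and $d(b,Z)\ge\ell$. Then $h(\omega)<1$ whenever $d(\omega,b)<2\ell$. Moreover, $(\cos2\ell)\,b$ is a convex combination of points $a\in\Sp$ with $d(a,b)=2\ell$, for each of which either $h(a)=1$ or the midpoint of the arc from $b$ to $a$ lies in $Z$.
\end{lemma}

\begin{proof}
Lemma \ref{Lip} gives
\begin{equation}\label{hb}
h\le f\big(d(\cdot,b)-\ell\big)\quad\text{in }K_{2\ell}(b),
\end{equation}
which proves the first claim. For unit vectors $e\perp b$ put $\gamma_e(\vartheta)=b\cos\vartheta+e\sin\vartheta$, and let $V=\{e:h(\gamma_e(\ell))=0\}$.

Fix a unit vector $e_0\perp b$. For small $\epsilon>0$, Lemma \ref{cap} gives $z_\epsilon\in\Sp$ with $h(z_\epsilon)\ge0$ and $z_\epsilon\cdot\gamma_{e_0}(\epsilon)\ge\cos\ell$. By \eqref{hb}, $z_\epsilon\cdot b\le\cos\ell$, and hence $z_\epsilon\cdot e_0\ge0$. Letting $\epsilon\to0$, we find $e\in V$ with $e\cdot e_0\ge0$. Since $V$ is compact and $e_0$ is arbitrary, $0\in\conv V$. Thus $(\cos2\ell)\,b$ is a convex combination of points $\gamma_e(2\ell)$ with $e\in V$.

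It remains to show that $h(\gamma_e(2\ell))=1$ if $e\in V$ and $z:=\gamma_e(\ell)\notin Z$. Suppose not. All other points of $K_\ell(z)$ are at distance less than $2\ell$ from $b$. So $h\le A$ in a neighborhood of $K_\ell(z)$, for some $A\in(0,1)$. Let $y=\gamma_e(\ell-\epsilon)$ and write $h(y)=Af(s)$. By \eqref{hb}, $h(y)\le-f(\epsilon)$, so $s<-\epsilon$. Also $s\to0$ as $\epsilon\to0$. For small $\epsilon$, Lemma \ref{Lip} therefore applies at $y$. It gives $h(z)\le Af(s+\epsilon)<0$, contrary to $e\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
Suppose that $u$ is $\infty$-harmonic or an $\infty$-solution, normalized so that $\sup|u|/|x|^\lambda=1$. The closure of its orbit under the dilations $v\mapsto r^{-\lambda}v(r\,\cdot)$ is compact, and $v/\lambda$ satisfies (H) for each of its elements $v$. Some element takes the value $\pm1$ at a unit vector. By Theorem \ref{ray}, the limits of its dilations as $r\to\infty$ equal $\pm|x|^\lambda$ on the whole corresponding ray. The elements with this property form a nonempty compact invariant set. Let $\mathcal M$ be a minimal nonempty compact invariant subset of it.

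On $\Sp$ define
$$
\overline h:=\max_{v\in\mathcal M}v,\quad\underline h:=\min_{v\in\mathcal M}v,\qquad\Sigma^+:=\{\overline h=1\},\quad\Sigma^-:=\{\underline h=-1\}.
$$
The sets $\Sigma^\pm$ are compact, and they are not both empty. If $a\in\Sigma^+$, Theorem \ref{ray} shows as before that some element of $\mathcal M$ equals $|x|^\lambda$ on the whole ray through $a$. By minimality, all elements do. The same applies to $\Sigma^-$, so
$$
\overline h=\underline h=\pm1\quad\text{on }\Sigma^\pm.
$$
The functions $\max_{\mathcal M}v$ and $\min_{\mathcal M}v$ are $\lambda$-homogeneous, and at each point they agree with a member of $\mathcal M$. Hence $(-\underline h,\emptyset)$ and $(\overline h,Z)$ are admissible. Here $Z=\{\overline h=0\}\cap\Pi$ in the obstacle case, and $Z=\emptyset$ otherwise.

Put $c:=-\cos2\ell$. Since $1<\lambda<4/3$, we have $0<c<1$. Lemma \ref{balance}, applied to $-\underline h$, shows that every $a\in\Sigma^+$ satisfies
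\begin{equation}\label{top}
a\cdot b\le-c\ \text{ for all }b\in\Sigma^-,\qquad-ca\in\conv\{b\in\Sigma^-:a\cdot b=-c\}.
\end{equation}
If both sets are nonempty, the first relation provides a linear function that is positive on $\Sigma^+$. Considering its maximum and its minimum over $\Sigma^+$, we see that for $\mu>0$,
\begin{equation}\label{mu}
\Sigma^+\subset\mu\,\conv\Sigma^+\quad\Longrightarrow\quad\mu=1.
\end{equation}

If $u$ is $\infty$-harmonic, Lemma \ref{balance} applied to $\overline h$ gives $-c\Sigma^-\subset\conv\Sigma^+$. So both sets are nonempty and $\Sigma^+\subset c^{-2}\conv\Sigma^+$, which contradicts \eqref{mu}.

Now let $u$ be an $\infty$-solution. Then $\Sigma^\pm$ are symmetric about $\Pi$, and $\underline h\ge0$ on $\Pi$. Let $b\in\Sigma^-$. A shortest arc from $b$ to $\Pi\cap\Sp$ contains a zero of $\underline h$. Apply Lemma \ref{Lip} to $-\underline h$ at that zero, with $s=0$ and $A=1$. It gives $d(b,\Pi\cap\Sp)\ge\ell$, so Lemma \ref{balance} applies to $(\overline h,Z)$ at $b$. An arc of length $2\ell$ from $b$ whose midpoint lies on $\Pi$ must cross $\Pi$ orthogonally, and so it ends at $b^*$. Therefore
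\begin{equation}\label{bottom}
-cb\in\conv\big(\Sigma^+\cup\{b^*\}\big)\qquad\text{for all }b\in\Sigma^-.
\end{equation}
As $c<1$, relations \eqref{top} and \eqref{bottom} show that both $\Sigma^+$ and $\Sigma^-$ are nonempty.

We claim that $\Sigma^+\subset\Pi$. Suppose that $a\in\Sigma^+$ has $a_n>0$. If $b\in\Sigma^-$ and $a\cdot b=-c$, then $a\cdot b^*\le-c$ forces $b_n\ge0$. By \eqref{top}, $-ca_n\ge0$, which is absurd. The claim follows by symmetry.

Since $b_n\neq0$, the last coordinate in \eqref{bottom} now shows that the weight of $b^*$ is exactly $c$. The other coordinates give
$$
-2c\,(b',0)\in(1-c)\,\conv\Sigma^+\qquad\text{for all }b\in\Sigma^-.
$$
Projecting the second relation in \eqref{top} onto $\Pi$, we conclude that
$$
\Sigma^+\subset\frac{1-c}{2c^2}\,\conv\Sigma^+.
$$
By \eqref{mu}, $1-c=2c^2$. Thus $c=1/2$, $\ell=\pi/3$ and $\lambda=9/8$.
\end{proof}

\section{$C^{1+1/8}$ regularity at the free boundary}\label{sharp}

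We can now prove the main result for $p=\infty$.

\begin{theorem}\label{thm}
Let $u$ be an $\infty$-solution in $B_1$ with $|u|\le1$ and $0\in\Gamma(u)$, or more generally let $u\in\mathcal C$. Then
$$
|u(x)|\le32|x|^{9/8}\quad\text{in }B_1.
$$
Furthermore, either $\kappa(u)=9/8$, or $|u(x)|\le32|x|^{4/3}$ in $B_1$.
\end{theorem}

The passage to global solutions is contained in the next lemma.

\begin{lemma}\label{order}
Let $u$ be a bounded $\infty$-solution, or a bounded $\infty$-harmonic function, in $B_1$. If $1<\kappa(u)<4/3$, then $u$ is not $\infty$-harmonic and $\kappa(u)=9/8$.
\end{lemma}

\begin{proof}
Put $\lambda=\kappa(u)$ and $m(r)=\sup_{B_r}|u|>0$. For each $j\ge1$, the function $r^{-\lambda-1/j}m(r)$ is unbounded as $r\to0$. So there are radii $r_j\to0$ such that its maximum over $[r_j,\frac12]$ is attained at $r_j$. The functions $u_j(x)=u(r_jx)/m(r_j)$ satisfy $\sup_{B_1}|u_j|=1$ and
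$$
|u_j(x)|\le|x|^{\lambda+1/j}\qquad\text{for }1\le|x|\le\frac1{2r_j}.
$$
By Corollary \ref{uniform}, $|u_j|\le32|x|^\lambda$ in $B_1$. Hence a subsequence converges to some $v\not\equiv0$ with $|v|\le32|x|^\lambda$ in $\R^n$. This $v$ is an $\infty$-solution if $u$ is, and it is $\infty$-harmonic if $u$ is. The lemma follows from Theorem \ref{Liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{superlinear} and Lemma \ref{order}, either $\kappa(u)=9/8$ or $\kappa(u)\ge4/3$. Corollary \ref{uniform} gives both estimates.
\end{proof}

\begin{remark}
Both exponents are attained in every dimension. The order $4/3$ occurs for Aronsson's function $|x_1|^{4/3}-|x_n|^{4/3}$. For $\lambda=9/8$, let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_n)$-plane, with $|\vartheta|\le\pi$, and set
$$
U=\begin{cases}
r^{9/8}f(\pi/3-|\vartheta|),&|\vartheta|\le2\pi/3,\\
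r^{9/8}f(|\vartheta|-\pi),&2\pi/3\le|\vartheta|\le\pi.
\end{cases}
$$
By \eqref{N}, $U$ is $\infty$-harmonic where it is smooth. The equation for $q$ shows that $1-f(\ell-s)$ is comparable to $s^{4/3}$. So on $\{\vartheta=0\}$ no test function touches $U$ from below. A test function $\phi$ touching from above has radial gradient and $\phi_{rr}>0$, so $\Delta_\infty\phi>0$. The rays $|\vartheta|=2\pi/3$ are handled in the same way. On $\{|\vartheta|=\pi\}$ the function $U$ vanishes and has a concave corner, and on $\{r=0\}$ its gradient is zero. Thus $U$ is an $\infty$-solution with $\Lambda(U)=\Pi\cap\{x_1\le0\}$.
\end{remark}

\section{Large finite exponents}\label{large}

Theorem \ref{thm} was proved for the whole class $\mathcal C$. It can therefore be transferred to finite $p$ by compactness and iteration at a free boundary point, as in \cite{T} and \cite[Section 6]{LST}.

\begin{theorem}\label{thmp}
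Given $0<\beta<1/8$, there are $p_0=p_0(n,\beta)$ and $C=C(\beta)$ with the following property. If $p\ge p_0$ and $u$ is a $p$-solution in $B_1$ with $0\in\Gamma(u)$, then
$$
\sup_{B_r}|u|\le C\|u\|_{L^\infty(B_1)}\,r^{1+\beta}\qquad\text{for }0<r<1.
$$
\end{theorem}

\begin{proof}
We may assume that $|u|\le1$. Fix $\rho\in(0,\frac12)$ with $32\rho^{9/8}<\rho^{1+\beta}$. If $p$ is large, every such $u$ satisfies $\sup_{B_\rho}|u|\le\rho^{1+\beta}$. Indeed, a sequence of counterexamples with $p_j\to\infty$ would have a limit in $\mathcal C$ that violates Theorem \ref{thm}. The function $\rho^{-1-\beta}u(\rho x)$ then satisfies the same hypotheses as $u$. By induction $\sup_{B_{\rho^k}}|u|\le\rho^{k(1+\beta)}$ for all $k$, and the estimate holds with $C=\rho^{-1-\beta}$.
\end{proof}

To leave the free boundary we need one more quoted result, which has not been used so far. It is the uniform interior estimate of \cite{U}, in the following form. There are $\beta_0>0$ and $C$, depending only on $n$, such that every $p$-harmonic function $v$ in $B_1$ with $2\le p<\infty$ satisfies
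\begin{equation}\label{unif}
\|v\|_{C^{1,\beta_0}(B_{1/2})}\le C\|v\|_{L^\infty(B_1)}.
\end{equation}

\begin{corollary}\label{C1}
Given $0<\beta<1/8$, there is $p_1=p_1(n,\beta)$ such that, for $p_1\le p<\infty$, every $p$-solution in $B_1$ satisfies
$$
\|u\|_{C^{1,\beta}(B_{1/2}\cap\{x_n\ge0\})}\le C(n,p,\beta)\,\|u\|_{L^\infty(B_1)}.
$$
\end{corollary}

\begin{proof}
We first check that, for large $p$, $p$-harmonic functions satisfy an interior $C^{1,\beta}$ estimate. Let $\rho$ be as in the last proof, and let $v$ be $p$-harmonic in $B_1$ with $|v|\le1$ and $v(0)=0$. There is $\delta>0$ such that, for large $p$,
\begin{equation}\label{small}
|\nabla v(0)|\le\delta\quad\Longrightarrow\quad\sup_{B_\rho}|v|\le\rho^{1+\beta}.
\end{equation}
Indeed, a limit of counterexamples with $\delta\to0$ and $p\to\infty$ is $\infty$-harmonic. By \eqref{unif} its vanishing order exceeds $1$. By Lemma \ref{order} and Corollary \ref{uniform} it is bounded by $32|x|^{4/3}$, which contradicts the choice of $\rho$.

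Apply \eqref{small} successively to $v_k(x)=\rho^{-k(1+\beta)}v(\rho^kx)$, as long as $|\nabla v_k(0)|\le\delta$. If this condition fails for a first $k$, then $|v_k|\le1$, and \eqref{unif} gives $|\nabla v_k|\ge\delta/2$ in a ball of fixed radius. The equation is nondegenerate in that ball, so Schauder estimates give $|v_k-\nabla v_k(0)\cdot x|\le C|x|^2$ in $B_1$, with $C=C(n,p,\beta)$. Whether or not the process stops, we obtain $|v-\nabla v(0)\cdot x|\le C|x|^{1+\beta}$. Translating this bound gives the interior estimate.

Now let $u$ be a $p$-solution with $|u|\le1$. For $x\in B_{1/2}\setminus\Gamma(u)$ with $x_n\ge0$, put $r_x=\min\{\dist(x,\Gamma(u)),\frac18\}$. The set $B_{r_x}(x)\cap\Pi$ is either contained in $\Lambda(u)$ or disjoint from it. So the odd or the even extension of $u|_{\{x_n\ge0\}}$ is $p$-harmonic in $B_{r_x}(x)$. By Theorem \ref{thmp} it is bounded there by $Cr_x^{1+\beta}$. Hence $|\nabla u|\le Cr_x^\beta$ and $[\nabla u]_{C^{0,\beta}}\le C$ in $B_{r_x/2}(x)\cap\{x_n\ge0\}$.

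On $\Gamma(u)$ the gradient vanishes, again by Theorem \ref{thmp}. For the remaining pairs of points, those with $|x-y|\ge r_x/2$, we thus have $|\nabla u(x)|+|\nabla u(y)|\le C|x-y|^\beta$.
\end{proof}

Together with the upper bound \eqref{planar}, this identifies the limit of the optimal exponents.

\begin{corollary}
For every $n\ge2$, $\ \lim_{p\to\infty}\beta(n,p)=1/8$.
\end{corollary}

\end{document}
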